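\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}

\newcommand\Z{{\mathbb Z}}
\newcommand\Q{{\mathbb Q}}
\newcommand\cF{{\mathcal F}}
\newcommand\cO{{\mathcal O}}
\newcommand\Mn{{\mathbf M}^{\rm naive}}
\newcommand\Mloc{{\mathbf M}^{\rm loc}}
\newcommand\eps{\varepsilon}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\Res}{\mathop{\rm Res}\nolimits}
\newcommand\qed{\hfill$\square$}

\newtheorem{thm}{Theorem}[section]
\newtheorem{stz}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{Flatness of ramified local models \\ by an exchange argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.}
G\"ortz proved that the local model of Pappas and Rapoport for
$\Res_{F/\Q_p}GL_n$ is flat, for every finite extension $F/\Q_p$ and every
parahoric level. The main point is topological flatness, which he derived
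from the theorem of Haines and Ng\^o on admissible alcoves. We give a short
elementary proof of this point, which treats all levels at once. Flatness
then follows by the usual reducedness argument. The method also gives
topological flatness for $\Res_{F/\Q_p}GSp_{2g}$.

\section{Introduction}

The singularities of the integral models of Shimura varieties constructed by
Rapoport and Zink \cite{RZ} can be read off from certain schemes of subspaces
in a lattice chain, now called naive local models. For ramified groups these
schemes need not be flat. For $\Res_{F/\Q_p}GL_n$, Pappas and Rapoport
\cite{PR1} proposed a correction: pass to the flat closure for each lattice
of the chain separately, and impose the resulting conditions simultaneously.
They conjectured that the {\em local model} obtained in this way is flat.
This is the main theorem of G\"ortz \cite{G2}, and we give a simpler proof
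of it.

\begin{thm} \label{main}
For every finite extension $F/\Q_p$, every signature $(r_\varphi)_\varphi$
and every periodic lattice chain in $F^n$, the local model $\Mloc$ is flat
over the ring of integers of the reflex field, and hence over $\Z_p$.
\end{thm}

The special fibre is reduced by a short argument from results that precede
\cite{G2}, namely the case of one lattice \cite{PR1} and the Frobenius
splitting of affine Schubert varieties \cite{G1}. We quote these two results
and leave that step unchanged. The difficulty is topological flatness: the
special fibre must lie in the closure of the generic fibre.

G\"ortz proves this using the theorem of Haines and Ng\^o \cite{HN} that the
permissible and admissible sets of $GL_n$ coincide. He extends it to
parahoric level, lifts one point of each irreducible component, and concludes
by comparing dimensions. The approach through splitting models \cite{PR2}
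needs the same combinatorial theorem. Later treatments of the combinatorics
use cones of alcoves (Haines and He \cite{HH}) or the quantum Bruhat graph
(Schremmer \cite{Sch}), and both enter the results of \cite{LRVW} for general
groups. The closest elementary proof is that of Achar and Bourque \cite{AB},
for the analogous statement over $\mathbb C$ at Iwahori level. They write
down one-parameter families in the minuscule case, and reach general
coweights through a further combinatorial result and convolution spaces.
Explicit lifts in the minuscule case are also constructed by Li \cite{L}.

Our proof needs neither the admissible set nor a separate treatment of the
minuscule or the Iwahori case. Up to automorphisms, a point of the special
fibre is described by $n$ intervals wound around a circle. If they all close
up, the point has a diagonal lift. Otherwise we prolong the longest interval
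that does not close up, at the expense of a suitably chosen second one. This
gives a new point whose orbit has the old one in its closure, and we conclude
by induction. The only results quoted in this argument are the Bruhat
decomposition and the Gale--Ryser theorem on matrices of zeros and ones.

The plan of climbing to a translation by reflections which preserve
permissibility is that of Kottwitz and Rapoport \cite{KR} for minuscule
coweights; see also Smithling \cite{Sm}. The operation on intervals is a
periodic form of Zelevinsky's operation on segments \cite{Ze}, and the
diagonal lift is the one used in \cite{G2} for the extreme translations. What
we add is the rule for choosing the second interval (lemma \ref{key}), which
works for every coweight and every level.

Topological flatness is proved in sections \ref{defs}--\ref{lifting}, and the
theorem in section \ref{flatness}. Section \ref{symplectic}, which is not
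needed for the theorem, recovers the symplectic result of \cite{G2}.

\section{Definitions}
\label{defs}

\subsection{The local model}

Let $\pi$ be a uniformizer of $F$, and let $(\Lambda_i)_{i\in\Z}$ be a chain
of $\cO_F$-lattices in $F^n$ with $\Lambda_i\subset\Lambda_{i+1}$ and
$\Lambda_{i+m}=\pi^{-1}\Lambda_i$. Fix an integer $0\le r_\varphi\le n$ for
each embedding $\varphi\colon F\to\overline{\Q}_p$, and let $E$ be the field
of definition of $(r_\varphi)_\varphi$.

For an $\cO_E$-scheme $S$, let $\Mn_i(S)$ be the set of
$\cO_F\otimes_{\Z_p}\cO_S$-submodules
$\cF_i\subseteq\Lambda_i\otimes_{\Z_p}\cO_S$ which are locally
$\cO_S$-direct summands and satisfy
$\det(x\,|\,\cF_i)=\prod_\varphi\varphi(x)^{r_\varphi}$, as polynomial
functions of $x\in\cO_F$. Let $\Mloc_i$ be the scheme-theoretic closure of
the generic fibre in $\Mn_i$. The {\em naive local model} $\Mn$ classifies
the families $(\cF_i)_i$, $\cF_i\in\Mn_i(S)$, which are compatible with the
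maps $\Lambda_i\to\Lambda_{i+1}$ and the isomorphisms
$\pi\colon\Lambda_{i+m}\to\Lambda_i$. The {\em local model} $\Mloc$ is the
closed subscheme where $\cF_i\in\Mloc_i(S)$ for all $i$.

Let $\cO$ be the ring of integers of the completed maximal unramified
extension of the Galois closure of $F$. Its residue field $k$ is
algebraically closed. The closures above commute with the faithfully flat
base change $\cO_E\to\cO$, so we may work over $\cO$. Let $F_0$ be the
maximal unramified subextension of $F$. Then $\cO_F\otimes_{\Z_p}\cO$ is a
product of rings $\cO_F\otimes_{\cO_{F_0}}\cO$, one for each embedding of
$F_0$, and the naive models decompose accordingly. So do the local models,
because a product of flat $\cO$-schemes is flat. It suffices to treat one
factor, and from now on $\Mn$, $\Mloc$ and $\Mloc_i$ refer to that factor.

Let $e=[F:F_0]$, and let $\varphi_1,\dots,\varphi_e$ be the embeddings
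belonging to the factor. Put $\pi_j=\varphi_j(\pi)$ and
$d_j=n-r_{\varphi_j}$. We number them so that $d_1\ge\dots\ge d_e$, and write
$d=\sum d_j$. With $t=\pi\otimes1$ we have
$$\cO_F\otimes_{\cO_{F_0}}\cO=\cO[[t]]/(Q),\qquad Q=\prod_{j=1}^e(t-\pi_j),$$
and $Q$ reduces to $t^e$ over $k$.

\subsection{Coordinate chains}

Let $\eps_1,\dots,\eps_n$ be the standard basis. For $b\in\Z^n$ define a
lattice chain $L(b)$ in $k((t))^n$ by
$$L(b)_i=\bigoplus_{c=1}^n t^{\lceil (b_c-i)/m\rceil}\,k[[t]]\,\eps_c ,$$
and define $L_\cO(b)$ by the same formula over $\cO[[t]]$. Every increasing
chain with $L_{i+m}=t^{-1}L_i$ whose members are spanned by multiples of the
$\eps_c$ is of the form $L(b)$. Likewise, a basis of $F^n$ adapted to
$(\Lambda_i)_i$ gives $a\in\Z^n$ and an identification of chains
$$\Lambda_i\otimes_{\cO_{F_0}}\cO=L_\cO(a)_i/QL_\cO(a)_i .$$
Taking inverse images of the $\cF_i$, we identify $\Mn(k)$ with the set of
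lattice chains $(L_i)_i$ such that
$$L_{i+m}=t^{-1}L_i,\qquad t^eL(a)_i\subseteq L_i\subseteq L(a)_i,\qquad
\dim_k L(a)_i/L_i=d .$$

To $b\in\Z^n$ we attach the lengths $\ell_c=b_c-a_c$ and the vectors
$v_i\in\Z^n$ with entries
$$v_i(c)=\lceil (b_c-i)/m\rceil-\lceil (a_c-i)/m\rceil .$$
They depend only on $i$ modulo $m$. If $\ell_c\ge0$, then $v_i(c)$ counts the
integers congruent to $i$ in the interval $[a_c,b_c)$. If $m\mid\ell_c$, the
function $i\mapsto v_i(c)$ is constant. Otherwise it takes two consecutive
values: it goes up on reaching $i\equiv a_c$, and down on reaching
$i\equiv b_c$. For $v\in\Z^n$ and an integer $s\ge0$ put
$$\rho_s(v)=\sum_c\max(v(c)-s,0).$$
If $v\ge0$, this is the rank of $t^s$ on $\bigoplus_c k[t]/(t^{v(c)})$.

\begin{Def}
We call $b$ permissible if for all $i$ and all $s\ge0$
$$v_i\ge0,\qquad \sum_c v_i(c)=d,\qquad \rho_s(v_i)\le\sum_{j>s}d_j .$$
\end{Def}

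This is the notion of \cite{KR}, expressed through ranks on the quotients
$L(a)_i/L(b)_i$. The case $s=e$ gives $0\le\ell_c\le em$. So there are only
finitely many permissible $b$, and each defines a point $L(b)\in\Mn(k)$.

Let $Z\subseteq\Mloc(k)$ be the closed set of $k$-points which lie in the
closure of the generic fibre. Let $P\subset GL_n(k((t)))$ be the stabilizer
of all the $L(a)_i$.

\begin{lem} \label{reduction}
i) The set $Z$ is stable under $P$.

ii) Every point of $\Mloc(k)$ is $P$-conjugate to some $L(b)$ with $b$
permissible.
\end{lem}

{\em Proof.}
i) A matrix lies in $P$ if and only if the orders of its entries satisfy
certain lower bounds and its determinant is a unit of $k[[t]]$. Lifting the
non-zero coefficients of the entries to $\cO$ therefore gives an automorphism
of $L_\cO(a)$. It acts on $\Mn$ and preserves the closure of the generic
fibre.

ii) By the Bruhat decomposition, the point $(L_i)_i$ is $P$-conjugate to some
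$L(b)$. Then $v_i\ge0$ and $L(a)_i/L_i\cong\bigoplus_c k[t]/(t^{v_i(c)})$,
which has dimension $d$. On the generic fibre, the quotient by $\cF_i$ is the
sum of eigenspaces of $t$ with eigenvalues $\pi_j$ and ranks $d_j$. So for
$s\le e$ the operator $(t-\pi_1)\cdots(t-\pi_s)$ on this quotient has rank
$\sum_{j>s}d_j$. On the closure $\Mloc_i$ its rank is at most this number,
and over $k$ the operator is $t^s$. The case $s>e$ follows from the case
$s=e$. \qed

\section{An exchange between two coordinates}
\label{exchange}

An {\em exchange} for $b$ is a triple $(\alpha,\beta,h)$, consisting of two
distinct coordinates and an integer $h>0$, such that
$$\ell_\alpha\ge\ell_\beta,\qquad b_\alpha+h\equiv b_\beta \pmod m .$$
Its {\em result} $b'$ is obtained by adding $h$ to $b_\alpha$ and subtracting
$h$ from $b_\beta$. An exchange preserves the sums $\sum_c v_i(c)$, since
$b'_\alpha-b_\beta$ and $b'_\beta-b_\alpha$ are opposite multiples of $m$. It
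increases $\sum_c\ell_c^2$ by $2h(\ell_\alpha-\ell_\beta+h)>0$.

\begin{lem} \label{degeneration}
Let $b'$ be the result of an exchange for $b$, and assume that both are
permissible. If $L(b')\in Z$, then $L(b)\in Z$.
\end{lem}

{\em Proof.}
Write $b_\alpha+h=b_\beta+Nm$. For $\lambda\in k$, let $u_\lambda$ send
$\eps_\beta$ to $\eps_\beta+\lambda t^N\eps_\alpha$ and fix the other basis
vectors. As $Z$ is closed and $P$-stable, it suffices to show that
$u_\lambda\in P$ and that $u_\lambda L(b')\to L(b)$ for $\lambda\to\infty$.

Replacing $\eps_\beta$ by $t^{-N}\eps_\beta$ adds $Nm$ to $a_\beta$,
$b_\beta$ and $b'_\beta$, so we may assume $N=0$. Then $b_\beta>b_\alpha$,
and $b'$ arises from $b$ by swapping these two entries. Moreover
$a_\beta=b_\beta-\ell_\beta>b_\alpha-\ell_\alpha=a_\alpha$, so
$u_\lambda\in P$.

Fix $i$ and put $x=\lceil(b_\alpha-i)/m\rceil$ and
$y=\lceil(b_\beta-i)/m\rceil$, so that $x\le y$. For $\lambda\ne0$, the
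summand of $u_\lambda L(b')_i$ in the plane of $\eps_\alpha,\eps_\beta$ is
generated by
$$t^x(\eps_\alpha+\lambda^{-1}\eps_\beta),\qquad t^y\eps_\alpha,\qquad
t^y\eps_\beta .$$
This family extends to $\lambda^{-1}=0$, where it gives the corresponding
summand of $L(b)_i$. The other summands do not move. \qed

\section{The case of translations}
\label{translations}

The theorem of Gale \cite{Ga} and Ryser \cite{Ry} says the following. Let
$v(1),\dots,v(n)$ and $d_1\ge\dots\ge d_e$ be non-negative integers with
$\sum v(c)=\sum d_j$, such that
$$d_1+\dots+d_s\le\sum_c\min(v(c),s)\qquad (1\le s\le e).$$
Then there are subsets $S_c\subseteq\{1,\dots,e\}$ with $|S_c|=v(c)$, such
that each $j$ belongs to exactly $d_j$ of them.

\begin{lem} \label{diagonal}
If $b$ is permissible and $m$ divides every $\ell_c$, then $L(b)\in Z$.
\end{lem}

{\em Proof.}
All the $v_i$ are equal to one vector $v$. Since
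$\sum_c\min(v(c),s)=d-\rho_s(v)$, permissibility is the hypothesis of the
Gale--Ryser theorem. With the resulting sets $S_c$, put
$$Q_c=\prod_{j\in S_c}(t-\pi_j),\qquad
\cF_i=\diag(Q_1,\dots,Q_n)L_\cO(a)_i\big/QL_\cO(a)_i .$$
These submodules are compatible with the maps of the chain. The quotient by
$\cF_i$ is the free $\cO$-module $\bigoplus_c\cO[t]/(Q_c)$, on which $t$ has
the eigenvalue $\pi_j$ with multiplicity $d_j$. Thus $(\cF_i)_i$ is an
$\cO$-valued point of $\Mn$. Its reduction is $\diag(t^{v(c)})L(a)=L(b)$.
\qed

\section{Lifting the special fibre}
\label{lifting}

\begin{stz} \label{topflat}
We have $Z=\Mloc(k)$. In other words, $\Mloc$ is topologically flat.
\end{stz}

{\em Proof.}
By lemma \ref{reduction}, we have to show that $L(b)\in Z$ for every
permissible $b$. Otherwise take a counterexample with $\sum\ell_c^2$ maximal.
By lemma \ref{diagonal}, some $\ell_c$ is not divisible by $m$. The next
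lemma then provides an exchange with permissible result $b'$. We have
$L(b')\in Z$ by maximality, and lemma \ref{degeneration} gives $L(b)\in Z$, a
contradiction. \qed

\begin{lem} \label{key}
If $b$ is permissible and some $\ell_c$ is not divisible by $m$, then there
is an exchange for $b$ whose result is permissible.
\end{lem}

{\em Proof.}
Among the lengths not divisible by $m$, let $\ell_\alpha$ be the largest.
Adding one integer to all entries of $a$ and $b$ only renumbers the $v_i$, so
we may assume $a_\alpha=0$. Let $x\equiv b_\alpha \pmod m$ with $0<x<m$. Then
\begin{equation} \label{deficit}
v_i(\alpha)=v_0(\alpha)-1\qquad\text{for } x\le i<m .
\end{equation}
Call a pair $(c,i)$ an {\em excess} if $x\le i<m$ and $v_i(c)>v_0(c)$. Since
$v_i$ and $v_0$ have the same sum, (\ref{deficit}) shows that every $i$ in
this range occurs in an excess.

{\em Choose an excess $(\beta,y)$ with $v_y(\beta)$ as large as possible and,
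subject to this, with $y$ as small as possible.}

By (\ref{deficit}) we have $\beta\ne\alpha$. The function
$i\mapsto v_i(\beta)$ is not constant, so $m\nmid\ell_\beta$, and hence
$\ell_\beta\le\ell_\alpha$. This function has its larger value at $y$ and its
smaller value at $m$. Let $z\le m$ be the first integer after $y$ at which it
goes down. Then $z\equiv b_\beta \pmod m$, so $(\alpha,\beta,z-x)$ is an
exchange.

Let $v'_i$ be the vectors attached to its result. For $0\le i<m$ we have
$v'_i=v_i$, except when $x\le i<z$. In that case the entry at $\alpha$ is
raised by one and the entry at $\beta$ is lowered by one. Fix such an $i$. We
claim that
\begin{equation} \label{bound}
v_i(c)\le v_i(\beta)\qquad\text{whenever $(c,i)$ is an excess.}
\end{equation}
Indeed, if $i\ge y$, then $v_i(c)\le v_y(\beta)=v_i(\beta)$. If $i<y$, the
minimality of $y$ gives $v_i(c)\le v_y(\beta)-1\le v_i(\beta)$.

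Since an excess $(c,i)$ exists, (\ref{bound}) implies $v_i(\beta)>0$. So
$v'_i\ge0$, and the sum of its entries is still $d$. It remains to bound
$\rho_s(v'_i)$.

{\bf 1st case.} $s<v_i(\beta)$.

On passing from $v_i$ to $v'_i$, the term of $\rho_s$ at $\beta$ drops by
one, and the term at $\alpha$ grows by at most one. Hence
$\rho_s(v'_i)\le\rho_s(v_i)$.

{\bf 2nd case.} $s\ge v_i(\beta)$.

Now $v'_i(c)\le\max(v_0(c),s)$ for every $c$. This follows from
(\ref{deficit}) if $c=\alpha$, and from $v'_i(c)\le v_i(c)$ and (\ref{bound})
if $c\ne\alpha$. Comparing term by term, we get
$\rho_s(v'_i)\le\rho_s(v_0)$.

In both cases $\rho_s(v'_i)\le\sum_{j>s}d_j$, because $b$ is permissible.
\qed

\medskip
{\em Remark.}
Nothing in the proof of the proposition depends on the characteristic. It
applies to any separable totally ramified extension $F/F_0$ of complete
discretely valued fields with perfect residue field, as considered in
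\cite{G2}.

\section{Flatness}
\label{flatness}

The remaining step is indicated in \cite{G2}; see also \cite{PR2}. We include
it for completeness. Taking the inverse image of $\cF_i$ embeds the special
fibre $X_i$ of $\Mloc_i$ as a closed subscheme of the affine Grassmannian of
$GL_n$ over $k$. We use the following two results, in which Schubert
varieties carry their reduced structure.

\begin{enumerate}
\item[(A)] The scheme $X_i$ is reduced, and it is the closure of one orbit of
the stabilizer of $L(a)_i$ (\cite{PR1}, Theorem B (ii)).
\item[(B)] In the affine flag variety of $GL_n$ over $k$, scheme-theoretic
intersections of Schubert varieties are reduced, since Schubert varieties are
compatibly Frobenius split (\cite{G1}; see also \cite{F}).
\end{enumerate}
The references for (B) work with $SL_n$, whose Schubert varieties are those
of any one connected component for $GL_n$.

\medskip
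{\em Proof of theorem \ref{main}.}
The affine flag variety classifies complete periodic lattice chains. Let
$p_i$ be the map which picks from such a chain the member that has the same
volume as the lattices in $X_i$. It is a locally trivial fibration over a
component of the affine Grassmannian, with a flag variety as fibre. By (A),
$p_i^{-1}(X_i)$ is an integral projective scheme, stable under a fixed
Iwahori subgroup of $P$. So it is a Schubert variety, and by (B) the scheme
$$Y=\bigcap_{i=0}^{m-1}p_i^{-1}(X_i)$$
is reduced. A point of $Y$, with values in any $k$-algebra, is a point
$(L_i)_i$ of $\Mloc\otimes k$ together with a complete flag in each of the
locally free quotients $L_{i+1}/L_i$, $0\le i<m$. Hence $Y\to\Mloc\otimes k$
is smooth and surjective, and $\Mloc\otimes k$ is reduced.

Let $\varpi$ be a uniformizer of $\cO$, and let
$\mathcal J\subseteq\cO_{\Mloc}$ be the ideal of sections killed by a power
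of $\varpi$. It defines the closure of the generic fibre. By proposition
\ref{topflat} it vanishes at every closed point of the reduced scheme
$\Mloc\otimes k$, so $\mathcal J\subseteq\varpi\cO_{\Mloc}$. As
$\varpi f\in\mathcal J$ implies $f\in\mathcal J$, we get
$\mathcal J=\varpi\mathcal J$. But $\mathcal J$ is coherent, hence killed by
a power of $\varpi$. Thus $\mathcal J=0$, and $\Mloc$ is flat. \qed

\section{The symplectic case}
\label{symplectic}

Let $n=2g$ and $c^*=n+1-c$. Equip $F^n$ with an alternating form such that
$\{\eps_c,\eps_{c^*}\}=\pm1$ and all other pairs of basis vectors are
orthogonal. Let $(\Lambda_i)_i$ be a self-dual chain adapted to this basis,
say $\Lambda_i^\vee=\Lambda_{\kappa-i}$, and let all $r_\varphi$ equal $g$.
The model $\Mn_{GSp}\subseteq\Mn$ is defined by the conditions
$\{\cF_i,\cF_{\kappa-i}\}=0$. Since the $\cF_i$ are $\cO_F$-stable, this is
the same as orthogonality for the trace form used in \cite{G2}.

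\begin{stz}
The scheme $\Mn_{GSp}$ is topologically flat, and hence so is
$\Mn_{GSp}\cap\Mloc$.
\end{stz}

{\em Proof.}
As before, we pass to one factor over $\cO$. Replace $P$ by its intersection
with $Sp_{2g}(k((t)))$, and define $Z$ using the generic fibre of
$\Mn_{GSp}$. The parahoric group $P$ is generated by diagonal matrices and
elements of root subgroups. These lift to symplectic automorphisms of
$L_\cO(a)$, so $Z$ is $P$-stable.

The $k$-points of $\Mn_{GSp}$ are those of $\Mn$ with
$L_{\kappa-i}=t^eL_i^\vee$. By the Bruhat decomposition for $Sp_{2g}$, each
is $P$-conjugate to some $L(b)$, and for $L(b)$ the duality condition reads
\begin{equation} \label{symmetric}
\ell_c+\ell_{c^*}=em\qquad\text{for all } c .
\end{equation}
The rank inequalities are automatic here. Indeed, if $v$ has entries in
$[0,e]$ with sum $ge$, and $q$ of them exceed $s\le e$, then
$\rho_s(v)\le\min(q(e-s),\,ge-qs)\le g(e-s)$. So we must show $L(b)\in Z$ for
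all permissible $b$ satisfying (\ref{symmetric}). We use descending induction
on $\sum\ell_c^2$.

If $m$ divides every $\ell_c$, choose the sets in lemma \ref{diagonal} with
$S_{c^*}$ complementary to $S_c$, as (\ref{symmetric}) allows. Then
$Q_cQ_{c^*}=Q$, so the lift constructed there lies in $\Mn_{GSp}$.

Otherwise let $(\alpha,\beta,h)$ be the exchange given by lemma \ref{key}. If
$\beta=\alpha^*$, it preserves (\ref{symmetric}) and the $u_\lambda$ are
symplectic, so the proof of lemma \ref{degeneration} applies unchanged.

If $\beta\ne\alpha^*$, then $\alpha,\beta,\alpha^*,\beta^*$ are distinct.
Duality gives $b_{\alpha^*}-b_{\beta^*}=b_\beta-b_\alpha$ and
$\ell_{\beta^*}\ge\ell_{\alpha^*}$. So $(\beta^*,\alpha^*,h)$ is an exchange
too, with the same integer $N$; call its matrices $u^*_\lambda$. Let $b''$ be
the result of both exchanges. It satisfies (\ref{symmetric}). Its lengths at
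$\alpha$ and $\beta$ lie in $[0,em]$ by lemma \ref{key}, hence so do those at
$\alpha^*$ and $\beta^*$. Thus $b''$ is permissible, and $L(b'')\in Z$ by
induction. For a suitable sign, $u_\lambda u^*_{\pm\lambda}$ is symplectic.
The computation in lemma \ref{degeneration}, made in each of the two planes,
shows that it lies in $P$ and that
$u_\lambda u^*_{\pm\lambda}L(b'')\to L(b)$. Hence $L(b)\in Z$. \qed

\end{document}
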